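\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[An elementary divergence proof]{An elementary divergence proof for real Lagrangian surfaces with parabolic complex tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong proved that a dense set of real Lagrangian surfaces in $\C^2$ with a non-degenerate complex tangent are not holomorphically equivalent to their formal normal form, a quadric. We give a short proof which uses only power series and Cauchy's inequalities. The perturbations are built from the Taylor polynomials of the cosine. The surfaces obtained cannot even be mapped biholomorphically into a real hyperplane.
\end{abstract}
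\maketitle

\section{Introduction}

Give $\C^2$ coordinates $(z,p)$. A real analytic surface is called \emph{real Lagrangian} when the real part of $dz\wedge dp$ restricts to zero on it. Webster~\cite{We} showed that near a non-degenerate complex tangent such a surface is formally equivalent to the quadric
\[
Q\colon p=2z\bar z+\bar z^2 .
\]
Gong~\cite{Go} then proved that, for a dense set of these surfaces, no convergent equivalence exists. Our aim is to give a simpler proof of Gong's theorem.

The argument in~\cite{Go} passes to the pair of involutions of Moser and Webster~\cite{MW} and to their unique normalized formal linearization. It solves the linearized conjugacy equation by an operator with Bernoulli coefficients, and detects divergence from the poles of a generating function. An inductive construction, in the manner of Dulac and Siegel, carries the divergence over to the non-linear problem. Later Ahern and Gong~\cite{AG} used Voronin's theory to show that the surfaces formally equivalent to $Q$ have an infinite-dimensional space of holomorphic moduli; see also the survey~\cite[\S7]{GS}.

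We work on the surface itself, and we neither construct nor normalize a formal solution. The function $p+z^2$ is real on $Q$, so every surface equivalent to $Q$ carries a holomorphic function with real values. We compare two such functions, belonging to two nearby surfaces, through their Jacobian. Truncating a cosine gives very small perturbations for which this Jacobian is very large, and a counting argument finishes the proof.

Several ideas are borrowed. Moser and Webster~\cite{MW} used the absence of a real-valued holomorphic function as an obstruction to convergence at hyperbolic complex tangents. Adding homogeneous terms and following their effect at lowest order is the method of Siegel~\cite{Si}, also followed in~\cite{Go}. Lemma~\ref{lead} is a form of the uniqueness argument in~\cite{We,Go}, and the periodicity that we exploit is also the source of the poles in~\cite{Go}. No result of these papers is used in the proof.

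The setting is that of~\cite{Go}. Let $X$ consist of the convergent series
\[
r(z,\bar z)=\sum_{i+j>3}r_{ij}z^i\bar z^j,\qquad r_{ji}=\overline{r_{ij}},\qquad r_{z\bar z}(z,-z)=0,
\]
with the metric $d(r,s)=\sup_{i+j>3}|r_{ij}-s_{ij}|^{1/(i+j)}$. Each $r\in X$ defines a germ at $0$ of a real Lagrangian surface
\[
M_r\colon p=2z\bar z+\bar z^2+r_z(z,\bar z).
\]
Let $S$ be the set of $r\in X$ for which no biholomorphism defined near $0$ maps $M_r$ into $Q$. By a \emph{flattening function} of $M_r$ we mean a germ $h$ of a holomorphic function at $0\in\C^2$ which is real on $M_r$ and satisfies $h(0)=0$, $dh(0)\ne0$.

\begin{thm}\label{main}
The set $S$ is dense in $(X,d)$. More precisely, the $r\in X$ for which $M_r$ has no flattening function form a dense subset of $X$, and they all belong to $S$.
\end{thm}

The first assertion is Gong's theorem. Section~2 computes the Jacobian, Section~3 constructs the perturbations, and Section~4 proves Theorem~\ref{main}.

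\section{Flattening functions and the linearized equation}

Put $w=p+z^2$ and $x=z+\bar z$. In the holomorphic coordinates $(z,w)$ the surfaces are
\[
Q\colon w=x^2,\qquad M_r\colon w=x^2+r_z(z,\bar z).
\]
Assign weight $1$ to $z$ and $\bar z$, and weight $2$ to $w$. We write $O(n)$ for a power series all of whose terms have weight at least $n$. For a holomorphic germ $g(z,w)$, let
\[
g|_r=g(z,x^2+r_z)
\]
be its restriction to $M_r$, a power series in $z,\bar z$. If $g\neq0$, its \emph{leading part} is the sum $g_j$ of its terms of lowest weight $j$. Since $r_z=O(3)$, we have
\begin{equation}\label{restr}
g|_r=g_j(z,x^2)+O(j+1).
\end{equation}

\begin{lemma}\label{lead}
Suppose that the leading part $g_j$ of $g$ has weight $j$ and that $\IM g|_r=O(j+1)$. Then $j$ is even and $g_j=cw^{j/2}$ with $c$ real.
\end{lemma}

\begin{proof}
By \eqref{restr}, $g_j(z,x^2)$ is real for all $z\in\C$. Taking $x=\pm1$, we see that the polynomial $q(z)=g_j(z,1)$ is real on both lines $\RE z=\pm\frac12$. Hence
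\[
q(z)=\bar q(1-z)=\bar q(-1-z)
\]
identically, where $\bar q$ has the conjugate coefficients. So $\bar q$ is a periodic polynomial, and $q$ is a real constant. Distinct monomials of weight $j$ contain distinct powers of $z$, so the lemma follows.
\end{proof}

The leading part of a flattening function $h$ has weight $1$ or $2$. By Lemma~\ref{lead} it is $cw$ with $c\neq0$ real. Dividing by $c$, we shall always assume that
\begin{equation}\label{h}
h=w+O(3),\qquad\text{so that}\qquad h_w=1+O(1),\quad h_z=O(2).
\end{equation}

\begin{lemma}\label{jac}
Let $F(z,w)$ be a weighted homogeneous polynomial of weight $n\ge4$, and let $r,s\in X$ satisfy
\[
s-r=e+O(n+1),\qquad e=2\RE F(z,x^2).
\]
If $h$ and $k$ are flattening functions of $M_r$ and $M_s$ respectively, both of the form \eqref{h}, then
\[
h_zk_w-h_wk_z=F_{zz}+O(n-1).
\]
\end{lemma}

\begin{proof}
We have $e=F(z,x^2)+\bar F(\bar z,x^2)$, and $\partial_z-\partial_{\bar z}$ annihilates $x$. Therefore
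\[
\IM e_z=\frac{e_z-e_{\bar z}}{2i}=\IM F_z(z,x^2)=\IM F_z|_r+O(n),
\]
where $F_z$ is the derivative of $F(z,w)$ with $w$ fixed. From $k_w=1+O(1)$ and $(s-r)_z=e_z+O(n)$ we get $k|_s=k|_r+e_z+O(n)$. Since $k|_s$ is real, the germ $g=k+F_z$ satisfies
\begin{equation}\label{almost}
\IM g|_r=O(n).
\end{equation}

If the leading part of $g$ has weight $j<n$, it equals $cw^{j/2}$ with $c$ real, by Lemma~\ref{lead}. Subtracting $ch^{j/2}$ from $g$ removes this part and preserves \eqref{almost}. After finitely many such steps we obtain a polynomial $\phi$ with
\begin{equation}\label{phi}
k+F_z=\phi(h)+O(n).
\end{equation}
Now apply $D=h_w\partial_z-h_z\partial_w$, which annihilates $\phi(h)$. By \eqref{h}, $D$ maps $O(n)$ into $O(n-1)$, and $DF_z=F_{zz}+O(n-1)$. Thus \eqref{phi} gives $-Dk=F_{zz}+O(n-1)$, as claimed.
\end{proof}

\section{Approximate solutions}

In view of Lemma~\ref{jac}, we want $F_{zz}$ to be large while $\RE F(z,x^2)$ is small. The equation $\RE F(z,x^2)=0$ has the transcendental solution $\cos(\pi z/\sqrt w)$, because
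\begin{equation}\label{cos}
\cos\pi t+\cos\pi t'=0\qquad\text{whenever } t+t'=1 .
\end{equation}
We truncate this solution. For $m\ge1$, let $T_m(t)$ be the Taylor polynomial of $\cos\pi t$ of degree $2m$, and put
\[
F_m(z,w)=m!\,w^{m+2}\,T_m(z/\sqrt w),\qquad e_m=2\RE F_m(z,x^2).
\]
Since $T_m$ is even, $F_m$ is a polynomial. It is weighted homogeneous of weight $2m+4$ and divisible by $w^2$, and
\begin{equation}\label{large}
(F_m)_{zz}(0,w)=-\pi^2m!\,w^{m+1}.
\end{equation}

\begin{lemma}\label{small}
The polynomial $e_m$ is homogeneous of degree $2m+4$ and lies in $X$. Moreover, $d(e_m,0)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The polynomial
\[
e_m=m!\,x^{2m+4}\bigl\{T_m(z/x)+T_m(\bar z/x)\bigr\}
\]
is real, homogeneous of degree $2m+4$, and divisible by $x^4$. So $(e_m)_{z\bar z}$ vanishes when $x=0$, and $e_m\in X$.

To bound its coefficients, treat $z$ and $\bar z$ as independent variables on the torus $|z|=1$, $|\bar z|=2$. There $1\le|x|\le3$, so $z/x$ and $\bar z/x$ lie in the disc $|t|\le2$, and their sum is $1$. On this disc
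\[
|T_m(t)-\cos\pi t|\le\sum_{l>2m}\frac{(2\pi)^l}{l!}\le\exp(2\pi)\frac{(2\pi)^{2m}}{(2m)!}.
\]
By \eqref{cos} and $(2m)!\ge(m!)^2$, it follows that on the torus
\[
|e_m|\le 2\exp(2\pi)\,3^{2m+4}(2\pi)^{2m}\frac{m!}{(2m)!}\le\frac{C^m}{m!}
\]
with an absolute constant $C$. By Cauchy's inequalities, each coefficient of $e_m$ obeys the same bound. Hence $d(e_m,0)\le(C^m/m!)^{1/(2m+4)}$, which tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If a biholomorphism $\Psi$ maps $M_r$ into $Q$, then $w\circ\Psi-w(\Psi(0))$ is a flattening function of $M_r$. So it suffices to show that the surfaces without a flattening function are dense.

Fix $r\in X$ and $\epsilon>0$. By Lemma~\ref{small}, there is $m_0\geq1$ with $d(e_m,0)\le\epsilon$ for all $m\ge m_0$. For each set $A$ of integers $m\ge m_0$, put
\[
r_A=r+\sum_{m\in A}e_m .
\]
The $e_m$ have distinct degrees, so the sum converges near $0$, $r_A\in X$, and $d(r_A,r)\le\epsilon$. There are uncountably many sets $A$. We show that $M_{r_A}$ has a flattening function for at most countably many of them.

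For a positive integer $N$, let $\mathcal A_N$ be the family of sets $A$ for which $M_{r_A}$ has a flattening function $h=w+O(3)$ that is holomorphic near the bidisc $|z|,|w|\le1/N$ and satisfies $|h_z|,|h_w|\le2$ on it. Since $h_z(0)=0$ and $h_w(0)=1$, every $A$ for which a flattening function exists belongs to some $\mathcal A_N$. It remains to see that $\mathcal A_N$ is finite.

Let $A,B\in\mathcal A_N$ be distinct, with corresponding functions $h,k$. Let $m$ be the least integer that belongs to exactly one of them, say to $B$. Then $r_B-r_A=e_m+O(2m+5)$, and Lemma~\ref{jac} gives
\[
h_zk_w-h_wk_z=(F_m)_{zz}+O(2m+3).
\]
By \eqref{large}, the coefficient of $w^{m+1}$ on the right is $-\pi^2m!$. The left side has modulus at most $8$ on the bidisc. Cauchy's inequalities therefore give
\[
\pi^2m!\le8N^{m+1}.
\]
This forces $m\le L$ for an integer $L$ depending only on $N$. So any two distinct members of $\mathcal A_N$ already differ within $\{1,\dots,L\}$, and $\mathcal A_N$ has at most $2^L$ members. Theorem~\ref{main} is proved. \qed

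\end{document}
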